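# A short proof of the equivariant embedding theorem for CR manifolds of high codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fritsch, Herrmann and Hsiao proved an equivariant version of Boutet de Monvel's embedding theorem for compact CR manifolds of high codimension. We give a short, self-contained proof by duality. An obstruction to prescribing 1-jets of CR functions produces an affine function of a real parameter. This function tends to zero at infinity, so it vanishes identically. The proof needs no Szegő projection, infinite-order formal solution, Laplace asymptotics, or analysis of stabilizers.

## 1. Introduction

Let $X$ be a compact smooth manifold without boundary, of dimension $2n+1+d$, with a CR structure $V=T^{0,1}X$. Thus $V\subset\mathbb CTX$ is an involutive subbundle of rank $n$ with $V\cap\overline V=0$. Let a compact Lie group $G$ of dimension $d$ act smoothly on $X$, preserving $V$. Write $\underline{\mathfrak g}$ for the span of the fundamental vector fields. Assume that there is a real vector field $T$ with
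$$
\mathbb CTX=H\oplus\mathbb CT,\qquad H=V\oplus\overline V\oplus\mathbb C\underline{\mathfrak g}.
$$
In particular, all orbits have dimension $d$.

Let $\omega$ be the real one-form with $\omega|_H=0$ and $\omega(T)=1$. Assume that $X$ is *strongly pseudoconvex in the direction of $T$*, meaning that the Levi form
$$
\ell(L,L')=\frac1{2i}\,\omega([L,\overline{L'}])
$$
is positive definite on $V$. This is the condition in [FHH], where $\omega_0=-\omega$.

A *CR function* is a smooth function annihilated by $V$. A function is *$G$-finite* if its translates span a finite-dimensional space, or equivalently if it is a finite sum of isotypic components.

**Theorem 1** ([FHH, Theorems 1.1 and 1.3]). *If $n\ge2$, then finitely many $G$-finite CR functions are the components of a smooth embedding $F:X\to\mathbb C^M$. One can choose $F$ to be equivariant for a linear action of $G$ on $\mathbb C^M$, and to satisfy*
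$$
dF(T^{1,0}X)=\mathbb CT F(X)\cap T^{1,0}\mathbb C^M. \tag{1}
$$

In [FHH], preservation of $V$ is phrased infinitesimally. Read literally, this constrains only the identity component $G^0$. The first assertion of Theorem 1 holds under that reading too: apply it to $G^0$, and note that $G^0$-finite functions are $G$-finite because $G/G^0$ is finite.

### Previous results

For trivial $G$, Theorem 1 is due to Boutet de Monvel [B]. The only proof of the general case that I know is the one in [FHH]. The later embedding theorems of Fritsch–Heinzner [FH] and Hsiao–Yang [HY] require a CR action whose orbits span all directions transverse to $V\oplus\overline V$. Here $T$ need not preserve $V$.

The proof in [FHH] has four parts.

1. It develops Fourier series on $X$, and $L^2$ Hodge theory and Szegő projections on each isotypic component.
2. It constructs infinite-order formal CR functions by normal forms, induction and Borel summation.
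3. It computes the asymptotics of several families of averaged peak functions, and separates points by a case analysis involving stabilizers.
4. It obtains (1) from an additional construction of invariant functions, used to embed $X/G$.

### What is new

We prove the following interpolation statement directly. Separation of points, the immersion property and (1) all follow from it at once.

**Theorem 2.** *Let $n\ge2$ and let $S\subset X$ be finite. For each $p\in S$, let $c_p\in\mathbb C$, and let $\eta_p$ belong to the annihilator $V_p^\perp\subset\mathbb CT_p^*X$. Then some $G$-finite CR function $u$ satisfies $u(p)=c_p$ and $du(p)=\eta_p$ for all $p\in S$.*

The new step is the duality argument in Section 3, which replaces parts 3 and 4. It also reduces part 1 to one inequality for smooth functions (Lemma A), and part 2 to a finite Taylor formula and a Levi polynomial (Lemma B).

We prove both lemmas in full, including the subelliptic estimate and regularity, for which [FHH] refers to the arguments of [CS]. No theorem of CR geometry is assumed. We do not need orientability, and we allow $d=0$, so Boutet de Monvel's theorem is proved along the way. We do not treat the separate application to orbifolds in [FHH].

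Several ingredients are borrowed. The subelliptic estimate is Kohn's [K], and elliptic regularization is due to Kohn and Nirenberg [KN]. Controlling orbit derivatives by fixing an isotypic component is an idea of [FHH]. The peak functions $e^{-kh}$ come from [B]. Testing an a priori inequality on such functions goes back to Hörmander [H].

## 2. Notation and standard facts

Each $g^*\omega$ vanishes on $H$ and has positive Levi form. After averaging $\omega$ over $G$ and rescaling $T$, we may assume that $\omega$, and hence $\ell$, is invariant. Fix an invariant Riemannian metric on $X$ and integrate against its density.

Let $\Omega^q$ be the space of smooth sections of $\bigwedge^qV^*$, with the Hermitian metric induced by $\ell$. Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm, and $^*$ for formal adjoints. The operators
$$
\bar\partial u(L)=Lu,\qquad
\bar\partial\alpha(L,L')=L\,\alpha(L')-L'\,\alpha(L)-\alpha([L,L'])
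$$
on $\Omega^0$ and $\Omega^1$ commute with $G$, and $\bar\partial\bar\partial u=0$. We write $\lesssim$ for inequality up to a constant factor.

**Elliptic theory.** Choose an invariant connection $\nabla$ on each bundle $\bigwedge^qV^*$, and put $\Lambda=(1+\nabla^*\nabla)^{1/2}$. This operator commutes with $G$, and $\|\alpha\|_s=\|\Lambda^s\alpha\|$ are invariant Sobolev norms. Besides the Sobolev and Rellich theorems, we use these textbook facts [S].

- $\Lambda$ has discrete spectrum, with finite-dimensional eigenspaces of smooth sections. Its power $\Lambda^s$ is a pseudodifferential operator of order $s$, with scalar principal symbol $|\eta|^s$.
- An operator of order $a$ is bounded from $H^{s+a}$ to $H^s$. The commutator of operators of orders $a$ and $b$ has order at most $a+b-1$ if one of them has scalar principal symbol.
- An injective, formally self-adjoint elliptic operator is bijective on smooth sections.

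**Isotypic components.** Let $\rho=(\rho_{ab})$ be an irreducible unitary representation of $G$. Let $\Omega^q_\rho$ consist of those $\alpha\in\Omega^q$ for which there are $\alpha_{ab}\in\Omega^q$ with
$$
g^*\alpha=\sum_{a,b}\rho_{ab}(g)\,\alpha_{ab}\qquad(g\in G).
$$
Such forms are $G$-finite, and linear operators commuting with $G$ preserve this condition. Using normalized Haar measure, define
$$
A_{ab}\alpha=\int_G\overline{\rho_{ab}(g)}\,g^*\alpha\,dg .
$$
These averages commute with $\bar\partial$ and do not increase Sobolev norms. They take values in $\Omega^q_\rho$, because a change of variables gives $g^*A_{ab}\alpha=\sum_c\rho_{bc}(g)A_{ac}\alpha$.

For $\alpha\in\Omega^q_\rho$, Schur orthogonality gives $\alpha_{ab}=(\dim\rho)A_{ab}\alpha$. Hence $\Omega^q_\rho$ is closed in $C^\infty$. Differentiating $g^*\alpha$ at the identity also bounds the Lie derivative along any fundamental vector field $\xi$:
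$$
\|\mathcal L_\xi\alpha\|\le C_{\rho,\xi}\|\alpha\|\qquad(\alpha\in\Omega^q_\rho). \tag{2}
$$

Finally, we use the Peter–Weyl theorem in this form: a continuous function on $G$ that is orthogonal to all entries of all irreducible unitary representations is zero.

## 3. The duality argument

Fix an integer $m>2+\frac12\dim X$. The following two lemmas are proved in Sections 4 and 5.

**Lemma A.** *Let $n\ge2$. Let $\mu$ be a linear functional on $C^\infty(X)$ that is continuous in the $C^1$ norm and vanishes on the CR functions in $\Omega^0_\rho$. Then*
$$
|\mu(u)|\le C_{\mu,\rho}\,\|\bar\partial u\|_m\qquad(u\in\Omega^0_\rho).
$$

**Lemma B.** *Let $S\subset X$ be finite, $p\in S$, $c\in\mathbb C$ and $\eta\in V_p^\perp$. There are $f,h\in C^\infty(X)$ such that:*

1. *$f(p)=c$, $df(p)=\eta$, and $f$ vanishes near $S\setminus\{p\}$;*
2. *$h=0$ on the union of orbits $GS$;*
3. *$\|\bar\partial(fe^{-kh})\|_m\to0$ as $k\to+\infty$.*

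**Proof of Theorem 2.** The 1-jets on $S$ of $G$-finite CR functions form a subspace of the finite-dimensional space
$$
J=\bigoplus_{p\in S}(\mathbb C\oplus V_p^\perp).
$$
We show that every linear functional on $J$ that vanishes on this subspace is zero. Extend such a functional linearly to all 1-jets on $S$, and regard it as a functional $\mu$ on $C^\infty(X)$. The jets of the functions $f$ from Lemma B span $J$. So it suffices to prove $\mu(f)=0$ for each pair $f,h$ given by that lemma.

Let $A=A_{ab}$ be any of the averages of Section 2, for any $\rho$. The difference between $fe^{-kh}$ and $f-kfh$ is a smooth multiple of $h^2$. These two functions therefore have the same 1-jets on the invariant set $GS$, and so do their images under $A$. Lemmas A and B now give
$$
\bigl|\mu(Af)-k\,\mu(A(fh))\bigr|
=\bigl|\mu\bigl(A(fe^{-kh})\bigr)\bigr|
\le C_{\mu,\rho}\,\|\bar\partial(fe^{-kh})\|_m\longrightarrow0 .
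$$
An affine function of $k$ that tends to zero is identically zero. Hence
$$
0=\mu(Af)=\int_G\overline{\rho_{ab}(g)}\,\mu(g^*f)\,dg
$$
for all $\rho,a,b$. By Peter–Weyl, the continuous function $g\mapsto\mu(g^*f)$ vanishes. Its value at the identity is $\mu(f)$. ∎

**Proof of Theorem 1.** By Theorem 2 for single points, and by compactness, there are finitely many $G$-finite CR functions whose differentials span $V^\perp$ at every point. Since $V$ contains no nonzero real vector, they define an immersion. They therefore separate all pairs of distinct points in some open neighbourhood of the diagonal of $X\times X$. The complement of this neighbourhood is compact. By Theorem 2 for pairs of points, finitely many further $G$-finite CR functions separate all remaining pairs.

Let $W$ be the span of the translates of all these functions. It is a finite-dimensional invariant space of CR functions. The evaluation map
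$$
F:X\to W^*\cong\mathbb C^M,\qquad F(x)(u)=u(x),
$$
is an injective immersion of a compact manifold, hence an embedding. It is equivariant for the action $(g\lambda)(u)=\lambda(g^*u)$.

For $Z\in\mathbb CT_xX$, the vector $dF(Z)$ has type $(0,1)$ exactly when $Zu=0$ for all $u\in W$. This holds exactly when $Z\in V_x$. Conjugating gives (1). ∎

## 4. Proof of Lemma A

### Step 1. The subelliptic estimate

Let $\xi$ run through a basis of the fundamental vector fields. We show that every $\alpha\in\Omega^1$ satisfies
$$
\|\alpha\|_{1/2}\lesssim Q:=\|\bar\partial\alpha\|+\|\bar\partial^*\alpha\|+\sum_\xi\|\mathcal L_\xi\alpha\|+\|\alpha\|. \tag{3}
$$

By a partition of unity, we may assume that $\alpha$ is supported in a fixed compact set near which $V$ has an $\ell$-orthonormal frame $L_1,\dots,L_n$. Extend these fields to $X$ by cutting them off away from that set. Put $\alpha_l=\alpha(L_l)$. Let $Y$ run through the local frame $L_j,\bar L_j,\xi$ of $H$, and set
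$$
R=\|\alpha\|+\sum_{Y,l}\|Y\alpha_l\|.
$$
Write $\approx$ for equality up to $O(R\|\alpha\|)$.

The adjoint $Y^*$ equals $-\overline Y$ plus a function, and $[L_j,\bar L_l]-2i\delta_{jl}T$ lies in $H$ near the support of $\alpha$. So for $u,v\in\{\alpha_1,\dots,\alpha_n\}$, integration by parts gives
$$
(L_ju,L_lv)-(\bar L_lu,\bar L_jv)\approx([L_j,\bar L_l]u,v)\approx2i\delta_{jl}(Tu,v). \tag{4}
$$
Consequently
$$
\begin{aligned}
\|\bar\partial\alpha\|^2+\|\bar\partial^*\alpha\|^2
&\approx\sum_{j<l}\|L_j\alpha_l-L_l\alpha_j\|^2+\Bigl\|\sum_l\bar L_l\alpha_l\Bigr\|^2\\
&\approx\sum_{j\ne l}\|L_j\alpha_l\|^2+\sum_l\|\bar L_l\alpha_l\|^2 .
\end{aligned}
$$
Here the cross terms cancel by (4) with $j\ne l$, $u=\alpha_l$ and $v=\alpha_j$.

The diagonal case of (4) shows that $\|L_ju\|^2-\|\bar L_ju\|^2$ is independent of $j$, up to the allowed error. For $j\neq l$ we thus get
$$
\|\bar L_j\alpha_l\|^2+\|L_l\alpha_l\|^2\approx\|L_j\alpha_l\|^2+\|\bar L_l\alpha_l\|^2\lesssim Q^2+R\|\alpha\|.
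$$
Since $n\ge2$, each $l$ admits some $j\ne l$, so this bounds $L_j\alpha_l$ and $\bar L_j\alpha_l$ for all $j,l$. Also $\xi\alpha_l=(\mathcal L_\xi\alpha)(L_l)+\alpha([\xi,L_l])$. Hence $R^2\lesssim Q^2+R\|\alpha\|$, and so $R\lesssim Q$.

It remains to control the missing direction $Z=[L_1,\bar L_1]$. The operators $B=\Lambda^{-1}Z$ and $[Y^*,B]$ have order zero, so $\|Y^*Bu\|\lesssim R$ for $u=\alpha_l$. Therefore
$$
\|Zu\|_{-1/2}^2=(Zu,Bu)=(\bar L_1u,L_1^*Bu)-(L_1u,\bar L_1^*Bu)\lesssim R^2.
$$
The fields $Y$ and $Z$ span $\mathbb CTX$ near the support of $u$. Thus
$$
\|u\|_{1/2}\lesssim\|du\|_{-1/2}+\|u\|\lesssim R\lesssim Q,
$$
which proves (3).

### Step 2. An invertible Laplacian

From now on constants may depend on $\rho$. By (2) and (3),
$$
\|\alpha\|_{1/2}\le C_0\bigl(\|\bar\partial\alpha\|+\|\bar\partial^*\alpha\|+\|\alpha\|\bigr)\qquad(\alpha\in\Omega^1_\rho).
$$
Let $\Pi$ be the orthogonal projection of $\Omega^1$ onto the sum of the eigenspaces of $\Lambda$ with eigenvalue at most $4C_0^2$. It has finite rank and commutes with $G$ and $\Lambda$. Put
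$$
D=(\bar\partial,\bar\partial^*,\Pi),\qquad P=D^*D=\bar\partial^*\bar\partial+\bar\partial\bar\partial^*+\Pi .
$$
Since $\|\alpha\|\le\|\Pi\alpha\|+\|\alpha\|_{1/2}/(2C_0)$, we obtain
$$
\|\alpha\|_{1/2}\lesssim\|D\alpha\|\qquad(\alpha\in\Omega^1_\rho). \tag{5}
$$
We claim that $P$ is bijective on $\Omega^1_\rho$, and that $\|P^{-1}\beta\|_m\lesssim\|\beta\|_m$.

Let $\varepsilon\ge0$, $\alpha\in\Omega^1_\rho$ and $\beta=(P+\varepsilon\Lambda^2)\alpha$. All constants below are independent of $\varepsilon$. Since $[D,\Lambda^{2s}]$ has order $2s$,
$$
\|\beta\|_s\|\alpha\|_s\ge\operatorname{Re}(\beta,\Lambda^{2s}\alpha)
\ge\operatorname{Re}(D\alpha,D\Lambda^{2s}\alpha)
\ge\|D\alpha\|_s^2-C_s\|D\alpha\|_s\|\alpha\|_s .
$$
So $\|D\alpha\|_s\lesssim\|\beta\|_s+\|\alpha\|_s$. Applying (5) to $\Lambda^s\alpha$ gives
$$
\|\alpha\|_{s+1/2}\lesssim\|D\alpha\|_s+\|\alpha\|_s\lesssim\|\beta\|_s+\|\alpha\|_s .
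$$
Moreover $\|\alpha\|^2\lesssim\|D\alpha\|^2\le(\beta,\alpha)$, so $\|\alpha\|\lesssim\|\beta\|$. By induction,
$$
\|\alpha\|_s\le C_s'\,\|(P+\varepsilon\Lambda^2)\alpha\|_s\qquad(s=0,\tfrac12,1,\dots). \tag{6}
$$

For $\varepsilon>0$, the operator $P+\varepsilon\Lambda^2$ is elliptic, formally self-adjoint and strictly positive on $\Omega^1$. It is therefore bijective, and its inverse commutes with $G$. Given $\beta\in\Omega^1_\rho$, the forms $(P+\varepsilon\Lambda^2)^{-1}\beta$ lie in $\Omega^1_\rho$, and by (6) they are bounded in every Sobolev norm. Along a sequence $\varepsilon\to0$ they converge in $C^\infty$ to a solution $\alpha\in\Omega^1_\rho$ of $P\alpha=\beta$. Together with (6) for $\varepsilon=0$, this proves the claim.

### Step 3. The inequality

For $u\in\Omega^0_\rho$, put $\alpha=P^{-1}\bar\partial u$ and $v=u-\bar\partial^*\alpha\in\Omega^0_\rho$. Then $\bar\partial v=\bar\partial^*\bar\partial\alpha+\Pi\alpha$. Since $\bar\partial\bar\partial v=0$,
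$$
\|\bar\partial v\|^2=(\Pi\alpha,\bar\partial v).
$$
So if $\Pi\alpha=0$, then $v$ is CR and $\mu(v)=0$. The linear functional $u\mapsto\mu(v)$ therefore factors through the finite-rank linear map $u\mapsto\Pi\alpha$. This gives $|\mu(v)|\lesssim\|\Pi\alpha\|$. By the Sobolev theorem and Step 2,
$$
|\mu(u)|\le|\mu(v)|+|\mu(\bar\partial^*\alpha)|\lesssim\|\alpha\|_{C^2}\lesssim\|\alpha\|_m\lesssim\|\bar\partial u\|_m .
$$
This proves Lemma A. ∎

## 5. Proof of Lemma B

**Coordinates.** By the Frobenius theorem and a linear change of variables, there are coordinates $(z,t,y)\in\mathbb C^n\times\mathbb R\times\mathbb R^d$ on a box $U$ centred at $p$ such that:

- the fields $\partial_{y_1},\dots,\partial_{y_d}$ span $\underline{\mathfrak g}$ on $U$;
- at $p$, the $\partial_{\bar z_j}$ form an $\ell$-orthonormal basis of $V_p$, and $\partial_t=T$.

In particular, $\omega=dt$ at $p$. Put $r=(|z|^2+t^2)^{1/2}$. The set $GS$ is a finite union of disjoint compact embedded $d$-dimensional orbits. After shrinking $U$, we thus have $GS\cap U=\{r=0\}$ and $S\cap U=\{p\}$.

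After shrinking again, $V$ has a unique frame $L_1,\dots,L_n$ on $U$ with $L_j\bar z_l=\delta_{jl}$. At $p$ we have $L_j=\partial_{\bar z_j}$. Let $\xi$ be a fundamental vector field. The brackets $[L_j,L_l]$ and $[\xi,L_j]$ are sections of $V$ that annihilate $\bar z_1,\dots,\bar z_n$, so they vanish. Hence the $L_j$ commute, and they preserve the class of functions independent of $y$.

**Approximate CR functions.** Put $N=3m+3$. In multi-index notation, define
$$
Eu=\sum_{|\nu|\le N}\frac{(-\bar z)^\nu}{\nu!}\,L^\nu u .
$$
When $L_j$ is applied, the sum telescopes:
$$
L_jEu=\sum_{|\nu|=N}\frac{(-\bar z)^\nu}{\nu!}\,L^\nu L_ju=O(r^N). \tag{7}
$$
The operator $E$ does not enlarge supports, and it preserves independence of $y$. Since $Eu=u-\sum_j\bar z_jL_ju+O(|z|^2)$, it also preserves the 1-jet of $u$ at $p$ whenever $du(p)\in V_p^\perp$.

**The function $h$.** Let $w=Et$ and $\zeta_j=Ez_j$. These functions depend only on $(z,t)$, and
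$$
w=t+O(r^2),\qquad \zeta=z+O(r^2).
$$
Thus $\operatorname{Im}w$ vanishes to second order at $p$. By (7), the first derivatives of each $L_jw$ vanish at $p$. At that point we therefore have
$$
2i\,\partial_{\bar z_j}\partial_{z_l}\operatorname{Im}w
=L_j\bar L_lw-L_j\overline{L_lw}
=[L_j,\bar L_l]w
=\omega([L_j,\bar L_l])=2i\delta_{jl}.
$$
By Taylor's formula,
$$
\operatorname{Im}w=|z|^2+\operatorname{Re}q(z)+t\,\lambda(z,t)+O(r^3),
$$
where $q$ is a holomorphic quadratic form and $\lambda$ is real linear. Choose $C>0$ so large that $|z|^2+t\lambda+Ct^2\ge\frac34r^2$, and set
$$
h=-iw-q(\zeta)+Cw^2 .
$$
Then $h=0$ on $\{r=0\}$, and $\bar\partial h=O(r^N)$ by (7). After shrinking $U$ once more,
$$
\operatorname{Re}h=|z|^2+t\lambda+Ct^2+O(r^3)\ge\tfrac12r^2 .
$$

**The function $f$.** Choose $u\in C_c^\infty(U)$ with $u(p)=c$ and $du(p)=\eta$, and put $f=Eu$. Extend $h$ to $X$ by multiplying it by a cutoff in $C_c^\infty(U)$ that equals $1$ near $\operatorname{supp}f$. Properties 1 and 2 hold by construction.

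For property 3, write
$$
\bar\partial(fe^{-kh})=e^{-kh}\bigl(\bar\partial f-kf\,\bar\partial h\bigr).
$$
By the explicit formula (7), the derivatives of $\bar\partial f$ and $\bar\partial h$ of order at most $m$ are $O(r^{N-m})=O(r^{2m+3})$ on $\operatorname{supp}f$. For $k\ge1$, every derivative of $\bar\partial(fe^{-kh})$ of order at most $m$ is therefore bounded by a constant times
$$
k^{m+1}r^{2m+3}e^{-kr^2/2}=k^{-1/2}\,(kr^2)^{m+3/2}e^{-kr^2/2}\lesssim k^{-1/2}.
$$
This proves Lemma B, and completes the proofs of Theorems 1 and 2. ∎

## References

[B] L. Boutet de Monvel, *Intégration des équations de Cauchy–Riemann induites formelles*, Séminaire Goulaouic–Lions–Schwartz 1974–1975, Exposé IX.

[CS] S.-C. Chen and M.-C. Shaw, *Partial Differential Equations in Several Complex Variables*, AMS/IP Studies in Advanced Mathematics 19, 2001.

[FH] K. Fritsch and P. Heinzner, *Equivariant embeddings of strongly pseudoconvex Cauchy–Riemann manifolds*, arXiv:2002.00219.

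[FHH] K. Fritsch, H. Herrmann and C.-Y. Hsiao, *$G$-equivariant embedding theorems for CR manifolds of high codimension*, arXiv:1810.09629.

[H] L. Hörmander, *Differential equations without solutions*, Math. Ann. 140 (1960), 169–173.

[HY] C.-Y. Hsiao and C. J. Yang, *Semi-classical Szegő kernel asymptotics on CR manifolds of high codimension*, arXiv:2610.25255.

[K] J. J. Kohn, *Boundaries of complex manifolds*, Proc. Conf. Complex Analysis (Minneapolis, 1964), Springer, 1965, 81–94.

[KN] J. J. Kohn and L. Nirenberg, *Non-coercive boundary value problems*, Comm. Pure Appl. Math. 18 (1965), 443–492.

[S] M. A. Shubin, *Pseudodifferential Operators and Spectral Theory*, 2nd ed., Springer, 2001.
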